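\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\cV{\mathcal{V}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Optimal Fourier decay with restricted denominators]{Optimal Fourier decay on well-approximable sets with restricted denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the set of real $x$ such that $\|qx-\theta\|\le\Psi(q)$ for infinitely many $q$ in a set $Q$. Under a counting hypothesis with exponent $a$, Hambrook constructed a measure supported on $E$ with Fourier decay $|\xi|^{-a}\exp(c\ln|\xi|/\ln\ln|\xi|)$, where $c=1$. We show that the exponential factor cannot be removed and that the critical value of $c$ is $(1-a)\ln 2$. More generally, for matrices of any size we find the critical value as a function of the density of $Q$ and the decay of $\Psi$. For sets $Q$ of positive density the optimal factor is $\exp((\frac12+o(1))(\ln\ln|\xi|)^2)$.
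\end{abstract}

\maketitle

\section{Main Result}\label{intro}

We use $|x|$ for the maximum norm on $\RR^d$, $\|x\|$ for the distance from $x$ to $\ZZ^d$ in that norm, and $|A|$ for the size of a finite set. The letter $p$ denotes a prime. We write $X\lesssim Y$ for $X=O(Y)$, and $X\approx Y$ if also $Y\lesssim X$. Monotonicity is meant in the weak sense. Measures are finite, positive and Borel, and $\mu$ is \emph{supported on} $E$ if $\supp\mu\subseteq E$. Put
$$
e(t)=e^{2\pi it},\qquad \widehat\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x),\qquad \cL(t)=\frac{\ln t}{\ln\ln t}.
$$

Given an infinite set $Q\subseteq\ZZ\setminus\{0\}$, a function $\Psi:Q\to(0,1]$ and $\theta\in\RR$, let
\begin{gather*}
E(Q,\Psi,\theta)=\{x\in\RR:\|qx-\theta\|\le\Psi(q)\text{ for infinitely many }q\in Q\},\\
Q(M)=\{q\in Q:M/2<|q|\le M\},\qquad \epsilon(M)=\min_{q\in Q(M)}\Psi(q).
\end{gather*}
Hambrook \cite{H} considered the following hypothesis: for some $a>0$, some increasing $h:(0,\infty)\to(0,\infty)$ and some unbounded $\cM\subseteq(0,\infty)$,
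\begin{equation}\label{hyp}
|Q(M)|\,\epsilon(M)^a\,h(M)\ge M^a\quad\forall M\in\cM.
\end{equation}
He deduced that $E(Q,\Psi,\theta)$ supports a probability measure $\mu$ with
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\lesssim|\xi|^{-a}\exp\big(c\,\cL(|\xi|)\big)\,h(4|\xi|)\quad\forall\,|\xi|\ge16,
\end{equation}
where $c=1$. (He also allows $a=0$, when the estimate is trivial.) We determine the critical value of $c$.

\begin{thm}\label{thm-line}
If \eqref{hyp} holds with $h(t)=t^{o(1)}$, then for every $c>(1-a)\ln2$ the set $E(Q,\Psi,\theta)$ supports a probability measure satisfying \eqref{decay}.

Conversely, let $0<a<1$, $\theta\in\RR$ and $c<(1-a)\ln2$. There are $Q$ and $\Psi$ satisfying \eqref{hyp} with $h=1$ for which $E(Q,\Psi,\theta)$ supports no probability measure satisfying \eqref{decay}.
\end{thm}

This is a special case of a finer result for matrices. Let $Q\subseteq\ZZ^n\setminus\{0\}$ be infinite, let $\Psi:Q\to(0,1]$, and let $\theta\in\RR^m$. Regard $x\in\RR^{mn}$ as an $m\times n$ matrix and put
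$$
E=E(m,n,Q,\Psi,\theta)=\{x:\|xq-\theta\|\le\Psi(q)\text{ for infinitely many }q\in Q\}.
$$
Define $Q(M)$ and $\epsilon(M)$ as before. In \cite{H} every coordinate of $q\in Q(M)$ must have modulus in $(M/2,M]$. That version of \eqref{hyp} implies ours after shrinking $Q$ and $\cM$, and our examples satisfy both versions.

Assume \eqref{hyp}. Call $(\nu,\tau)\in[0,n]\times[0,\infty]$ a \emph{type} if, along some sequence $M\to\infty$ in $\cM$,
$$
\frac{\ln|Q(M)|}{\ln M}\to\nu,\qquad\frac{\ln(1/\epsilon(M))}{\ln M}\to\tau.
$$
A type exists by compactness. For $u,w\ge0$, with $0\ln0=0$, define
\begin{equation}\label{B}
\begin{split}
B(u,w)&=(u+w)\ln(u+w)-u\ln u-w\ln w\\
&=\inf_{s>0}\big(ws-u\ln(1-e^{-s})\big),
\end{split}
\end{equation}
and set
$$
c_n(\nu,\tau)=\frac{B(1-\nu/n,\tau)}{1+\tau},\qquad c_n(\nu,\infty)=0.
$$

\begin{thm}\label{thm-upper}
Assume \eqref{hyp}, and let $(\nu,\tau)$ be a type. For every $c>c_n(\nu,\tau)$, the set $E$ supports a probability measure satisfying \eqref{decay}.
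\end{thm}

\begin{thm}\label{thm-sharp}
Let $m,n\in\NN$, $\theta\in\RR^m$, $0<\nu<n$ and $0<\tau<\infty$. Put $\Psi(q)=|q|^{-\tau}$ and $a=\nu/(1+\tau)$, and let $c<c_n(\nu,\tau)$. There is a set $Q$, satisfying \eqref{hyp} with $h=1$ and type $(\nu,\tau)$, such that $E$ supports no probability measure satisfying \eqref{decay}.
\end{thm}

Taking $s=\ln2$ in \eqref{B} gives $B(u,w)\le(u+w)\ln2$, and equality holds when $u=w$. Hence $c_n(\nu,\tau)\le\ln 2$ always. If $h(t)=t^{o(1)}$, then \eqref{hyp} forces $\nu\ge a(1+\tau)$, so
\begin{equation}\label{universal}
c_n(\nu,\tau)\le(1-a/n)\ln2.
\end{equation}
For $0<a<n$, equality is attained at $\tau=(n-a)/(n+a)$, $\nu=a(1+\tau)$. The case $m=n=1$ gives Theorem \ref{thm-line}.

A factor of the same shape is needed even if we ask only that $\mu(E)>0$.

\begin{thm}\label{thm-null}
Let $\theta=0$, $0<\nu<n$ and $\nu/m<\tau<\infty$. Put $\Psi(q)=|q|^{-\tau}$ and $a=\nu/(1+\tau)$, and let
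$$
c<\frac{B(1-\nu/n,\ \tau-\nu/m)}{1+\tau}.
$$
There is a set $Q$, satisfying \eqref{hyp} with $h=1$ and type $(\nu,\tau)$, such that $\mu(E)=0$ for every measure $\mu$ satisfying \eqref{decay}.
\end{thm}

The constant $c_n(\nu,\tau)$ vanishes at $\nu=n$. For dense sets of integers the true loss has a smaller order of magnitude. Define
$$
\Lambda(\beta)=\int_0^1(e^{\beta t}-1)\,dt,\qquad\kappa(C)=\inf_{\beta>0}\frac{C+\Lambda(\beta)}{\beta}\quad(C\ge0).
$$
Thus $\kappa(0)=1/2$ and $\kappa(1)=1.544\ldots$.

\begin{thm}\label{thm-dense}
Let $n=1$ and $C\ge0$.

\textup{(i)} Assume \eqref{hyp}, and assume $|Q(M)|\gtrsim M/(\ln M)^C$ for all large $M\in\cM$. For every $\kappa>\kappa(C)$, the set $E$ supports a probability measure with
$$
|\widehat\mu(\xi)|\lesssim|\xi|^{-a}\exp\big(\kappa(\ln\ln|\xi|)^2\big)\,h(4|\xi|)\quad\forall\,|\xi|\ge16.
$$

\textup{(ii)} Let $m=1$, $\theta=0$, $\tau>1$, $\Psi(q)=|q|^{-\tau}$ and $\kappa<\kappa(C)$. There is a set $Q\subseteq\NN$, with $|Q(M)|\gtrsim M/(\ln M)^C$ for all large powers $M$ of $2$, such that $\mu(E)=0$ whenever
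$$
|\widehat\mu(\xi)|\lesssim|\xi|^{-1/(1+\tau)}\exp\big(\kappa(\ln\ln|\xi|)^2\big)\quad\forall\,|\xi|\ge16.
$$
If $C=0$, then $Q$ can be taken to have natural density $1$.
\end{thm}

All our measures come from one criterion, which needs no counting hypothesis. For $\sigma>0$ and non-zero $q\in\ZZ^n$, write
$$
\Pi_\sigma(q)=\prod_{p\,\mid\,\gcd(q_1,\dots,q_n)}(1-p^{-\sigma}).
$$

\begin{thm}\label{thm-series}
Let $g:[1,\infty)\to(0,\infty)$ be such that $t^Ag(t)$ is increasing for some $A\ge0$. Put $g_*(q)=\inf\{g(t):|q|\le t\le|q|/\Psi(q)\}$. If
\begin{equation}\label{series}
\sup_{0<\sigma\le1}\ \sum_{q\in Q}g_*(q)\,\Psi(q)^\sigma\,\Pi_\sigma(q)=\infty,
\end{equation}
then $E$ supports a probability measure with $|\widehat\mu(\xi)|\lesssim g(2|\xi|)$ for all $|\xi|\ge1$.
\end{thm}

Section \ref{motivation} reviews earlier work, Section \ref{applications} gives applications, and Section \ref{remarks} describes the method. Theorem \ref{thm-series} is proved in Sections \ref{sec-F} and \ref{sec-mu}, and Theorems \ref{thm-upper} and \ref{thm-dense}(i) are deduced from it in Section \ref{sec-sigma}. The optimality statements are proved in Sections \ref{sec-prelim}--\ref{sec-dense}. Section \ref{questions} records what remains open.

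\section{Motivation: Fourier Decay on Explicit Salem Sets}\label{motivation}

Kaufman \cite{K} showed that, when $Q=\NN$, $\theta=0$ and $\Psi(q)=q^{-\tau}$ with $\tau>1$, the set $E$ supports a measure with Fourier decay $|\xi|^{-1/(1+\tau)}o(\ln|\xi|)$. It follows that $E$ is a Salem set. Bluhm \cite{Bl} gave a detailed account of the argument. Fraser and Nguyen \cite{FN} replaced the logarithm by $\omega(|\xi|)/\ln\ln|\xi|$, for any $\omega$ increasing to infinity, and asked which decay rates are attainable. These arguments use only prime denominators. We do not improve on \cite{FN} when $Q=\NN$.

A general set $Q$ need not contain any primes. Hambrook \cite{H} dealt with this by means of Wigert's bound for the divisor function \cite{W}, which is the source of the exponential factor in \eqref{decay}. His proof gives any $c>\ln2$.

Later work on general $Q$ has concerned the power of $|\xi|$. Extending a result of Hambrook and Yu \cite{HY}, Cai and Hambrook \cite{CH} proved that if $\sum_{q\in Q}\Psi(q)^m<\infty$, then the Fourier dimension of $E$ is $\min\{2s,mn\}$, where $s$ is the infimum of the $a$ for which $\sum_{q\in Q}(\Psi(q)/|q|)^a$ converges. Tan and Zhou \cite{TZ} proved a version on the line with coprimality conditions. The constructions in \cite{CH} and \cite{TZ} also use the divisor bound.

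These results leave open whether the loss belongs to the method or to the sets, and in particular whether a power of $\ln|\xi|$ would suffice, as it does for Kaufman. Theorems \ref{thm-sharp}, \ref{thm-null} and \ref{thm-dense} show that it would not, even for sets $Q$ of density $1$.

\section{Applications}\label{applications}

We first give the sharp form of the lower bound of Cai and Hambrook.

\begin{thm}\label{app-1}
Let $0<a\le n$ and suppose $\sum_{q\in Q}(\Psi(q)/|q|)^a=\infty$. For every $c>(1-a/n)\ln2$, the set $E$ supports a probability measure satisfying \eqref{decay} with $h=1$. If $a<n$, this fails in general for every $c<(1-a/n)\ln2$.
\end{thm}

\begin{proof}
For $0\le j\le i$, let $Q_{i,j}$ consist of the $q\in Q(2^j)$ with $2^{i-1}<|q|/\Psi(q)\le2^i$. Since the series diverges, $|Q_{i,j}|\ge2^{ai}/i^3$ for infinitely many pairs $(i,j)$. As $|Q_{i,j}|\le(3\cdot2^j)^n$, the large pairs among these satisfy $i\lesssim j$. Choose infinitely many with distinct $j$, and replace $Q$ by the union of the corresponding sets $Q_{i,j}$. Then $\epsilon(2^j)\ge2^{j-1-i}$, so \eqref{hyp} holds with $h(t)$ a multiple of $\ln^3(t+2)$. Apply Theorem \ref{thm-upper} and \eqref{universal}, with a slightly smaller $c$ to absorb $h$. For the last assertion, the series diverges for the sets in Theorem \ref{thm-sharp}, by \eqref{hyp}.
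\end{proof}

The next theorem concerns a family of Salem sets from \cite[Section 4]{H}.

\begin{thm}
Let $m=n=1$ and $\Psi(q)=|q|^{-\tau}$ with $\tau>0$. If $\sum_{q\in Q}1/|q|=\infty$, then $E$ supports a probability measure with
$$
|\widehat\mu(\xi)|\lesssim|\xi|^{-1/(1+\tau)}\exp\big(1.55(\ln\ln|\xi|)^2\big)\quad\forall\,|\xi|\ge16.
$$
\end{thm}

\begin{proof}
Fix $C>1$ with $\kappa(C)<1.55$. Divergence gives $|Q(M)|\ge M/(\ln M)^C$ for infinitely many powers $M$ of $2$. Apply Theorem \ref{thm-dense}(i) with $a=1/(1+\tau)$, $h(t)=\ln^C(t+2)$ and $\kappa(C)<\kappa<1.55$.
\end{proof}

\section{Remarks on the Proofs}\label{remarks}

As in \cite{K,Bl,H}, the measure is a weak limit of products of periodic functions, each an average of bumps attached to finitely many denominators. If the average is unweighted, its Fourier coefficient at $\ell$ essentially counts divisors of $\ell$. Fraser and Nguyen \cite{FN} used weighted averages over primes. We weight arbitrary denominators using Jordan's totient $d^\sigma\Pi_\sigma(d)$ of small order $\sigma$. The classical identity
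\begin{equation}\label{jordan}
\sum_{d\mid N}d^\sigma\Pi_\sigma(d)=N^\sigma,
\end{equation}
which telescopes on prime powers, then replaces the divisor bound. It remains to choose $\sigma$ so that the weights are large on half of $Q(M)$.

In the examples, many denominators share a small common multiple. This is the mechanism of the counterexample of Duffin and Schaeffer \cite{DS}. For Theorem \ref{thm-sharp} we combine it with an observation of Ekstr\"om, Persson and Schmeling \cite{EPS}: a probability measure on the circle that avoids an interval has a non-trivial Fourier coefficient at least comparable to the length of the interval. We use a weighted form of this at infinitely many scales at once. For Theorems \ref{thm-null} and \ref{thm-dense}(ii) we apply the Borel--Cantelli argument of \cite{HY,CH} to common multiples of the denominators. In the latter theorem the multiples are random.

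From number theory (see \cite{T}) we use the prime number theorem, Mertens' estimates
$$
\sum_{p\le x}\frac1p=\ln\ln x+O(1),\qquad\sum_{p\le x}\frac{\ln p}p=\ln x+O(1),
$$
and the Tur\'an--Kubilius inequality. The latter says that $f(q)=\sum_{p\mid q}f(p)$ satisfies
$$
\sum_{q\le M}\Big|f(q)-\sum_{p\le M}\frac{f(p)}p\Big|^2\lesssim M\sum_{p\le M}\frac{|f(p)|^2}p
$$
with an absolute constant. Mertens' first estimate has the following consequence. If $\lambda=\ln\ln R\to\infty$, if $F$ is continuous, and if $t_p=1-(\ln\ln p)/\lambda+o(1)$ uniformly for $p\le R$, then
\begin{equation}\label{mertens}
\sum_{p\le R}\frac{F(t_p)}p=\Big(\int_0^1F(t)\,dt+o(1)\Big)\lambda.
\end{equation}

\section{Proof of Theorem \ref{thm-series}: The Function $F_X$}\label{sec-F}

Fix a smooth $\phi\ge0$ on $\RR^m$ with support in $[-1,1]^m$ and integral $1$. For $q\in Q$, define
\begin{align*}
\Phi_q(x)&=\sum_{r\in\ZZ^m}\Psi(q)^{-m}\phi\Big(\frac{xq-\theta-r}{\Psi(q)}\Big)\\
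&=\sum_{k\in\ZZ^m}\widehat\phi(\Psi(q)k)\,e(-k\cdot\theta)\,e\big((kq^T)\cdot x\big),
\end{align*}
where the second equality is Poisson summation. The function $\Phi_q$ is smooth, non-negative and $\ZZ^{mn}$-periodic, has mean $1$, and is supported on $\{x:\|xq-\theta\|\le\Psi(q)\}$.

For $\ell\in\ZZ^{mn}$, write $q\mid\ell$ if $\ell=kq^T$ for some $k\in\ZZ^m$. Such a $k$ is unique, and $|\ell|=|k||q|$. The Fourier coefficient $\widehat{\Phi_q}(\ell)$ vanishes unless $q\mid\ell$, in which case its modulus is $|\widehat\phi(\Psi(q)k)|$. Put
$$
W_\sigma(q)=g_*(q)\Psi(q)^\sigma\Pi_\sigma(q).
$$

\begin{lemma}\label{lem-weights}
There is a constant $C_1$ such that, for all $0<\sigma\le1$ and all non-zero $\ell\in\ZZ^{mn}$,
$$
\sum_{q\in Q}W_\sigma(q)\,|\widehat{\Phi_q}(\ell)|\le2C_1\,g(|\ell|).
$$
\end{lemma}

\begin{proof}
Choose $C_1$ with $|\widehat\phi(\xi)|\le C_1(1+|\xi|)^{-A-1}$. Let $q\mid\ell$ and put $u=\Psi(q)|\ell|/|q|$. If $u\le1$, then $|q|\le|\ell|\le|q|/\Psi(q)$, so $g_*(q)\le g(|\ell|)$. If $u>1$, then $g_*(q)\le g(|\ell|/u)\le u^Ag(|\ell|)$. Also
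$$
\Psi(q)^\sigma=u^\sigma(|q|/|\ell|)^\sigma\le(1+u)(|q|/|\ell|)^\sigma.
$$
Since $|\widehat{\Phi_q}(\ell)|\le C_1(1+u)^{-A-1}$, we get
$$
W_\sigma(q)|\widehat{\Phi_q}(\ell)|\le C_1g(|\ell|)\,(|q|/|\ell|)^\sigma\,\Pi_\sigma(q).
$$
Take a row of $\ell$ of norm $|\ell|$, and write it as $Nv$ with $N\in\NN$ and $v\in\ZZ^n$ primitive. Each $q\mid\ell$ equals $\pm dv$ for a positive divisor $d$ of $N$. For this $q$ we have $|q|/|\ell|=d/N$ and $\Pi_\sigma(q)=\Pi_\sigma(d)$. Summing over $q$ and using \eqref{jordan} proves the lemma.
\end{proof}

Let $X\ge1$. The terms of \eqref{series} with $|q|<X$ have a sum that is bounded independently of $\sigma$. So there are $\sigma\in(0,1]$ and a finite set $Q'\subseteq\{q\in Q:|q|\ge X\}$ with $\sum_{q\in Q'}W_\sigma(q)\ge X$. Define
$$
F_X=\frac{\sum_{q\in Q'}W_\sigma(q)\Phi_q}{\sum_{q\in Q'}W_\sigma(q)}.
$$
Then $F_X\ge0$, and
\begin{gather}
\widehat{F_X}(0)=1,\qquad\widehat{F_X}(\ell)=0\quad\text{for }0<|\ell|<X,\label{F1}\\
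|\widehat{F_X}(\ell)|\le\min\{1,\ 2C_1g(|\ell|)/X\}\quad\text{for }\ell\ne0,\label{F2}\\
\supp F_X\subseteq\{x:\|xq-\theta\|\le\Psi(q)\text{ for some }q\in Q,\ |q|\ge X\}.\label{F3}
\end{gather}

\section{Proof of Theorem \ref{thm-series}: The Measure $\mu$}\label{sec-mu}

This section follows the iteration in \cite{Bl,H}. Put $\tilde g(\xi)=g(\max\{1,2|\xi|\})$, and note that $(1+|\xi|)^{-A}\lesssim\tilde g(\xi)$.

\begin{lemma}\label{lem-key}
If $\chi\in C_c^\infty(\RR^{mn})$, then
$$
|\widehat{\chi F_X}(\xi)-\widehat\chi(\xi)|\lesssim X^{-1}\tilde g(\xi)\quad\forall\xi\in\RR^{mn},
$$
with a constant independent of $X$.
\end{lemma}

\begin{proof}
By \eqref{F1}, the difference equals $\sum_{|\ell|\ge X}\widehat{F_X}(\ell)\widehat\chi(\xi-\ell)$. We use \eqref{F2} and the rapid decay of $\widehat\chi$.

If $|\xi-\ell|\le|\ell|/2$, then $|\ell|\le2|\xi|\le3|\ell|$. Hence $g(|\ell|)\le3^A\tilde g(\xi)$ and $|\widehat{F_X}(\ell)|\lesssim X^{-1}\tilde g(\xi)$.

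If $|\xi-\ell|>|\ell|/2$, then $|\xi-\ell|\ge\max\{X/2,|\xi|/3\}$. Hence
$$
|\widehat\chi(\xi-\ell)|\lesssim X^{-1}(1+|\xi|)^{-A}(1+|\xi-\ell|)^{-mn-1}.
$$

In both cases the $\ell$-th term is $\lesssim X^{-1}\tilde g(\xi)(1+|\xi-\ell|)^{-mn-1}$. Now sum over $\ell$.
\end{proof}

Let $\chi_0\ge0$ be smooth and compactly supported, with integral $1$. By Lemma \ref{lem-key} we can successively choose $X_k\ge k$ so that the functions $\chi_k=\chi_{k-1}F_{X_k}$ satisfy
$$
|\widehat{\chi_k}(\xi)-\widehat{\chi_{k-1}}(\xi)|\le2^{-k-1}\tilde g(\xi)/g(1)\quad\forall\xi\in\RR^{mn},\ k\ge1.
$$
Taking $\xi=0$ shows that $1/2\le\int\chi_k\le3/2$. The supports are compact and nested, so a subsequence of the measures $\chi_k\,dx$ converges weakly to a non-zero measure $\mu$. Its support lies in every $\supp F_{X_k}$, and hence in $E$ by \eqref{F3}. Finally,
$$
|\widehat\mu(\xi)|\le|\widehat{\chi_0}(\xi)|+\tilde g(\xi)/g(1)\lesssim\tilde g(\xi).
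$$
Normalizing $\mu$ proves Theorem \ref{thm-series}.

\section{Proof of Theorems \ref{thm-upper} and \ref{thm-dense}(i): The Choice of $\sigma$}\label{sec-sigma}

Let $P(t)=\exp(c\,\cL(t))$ for Theorem \ref{thm-upper}, and $P(t)=\exp(\kappa(\ln\ln t)^2)$ for Theorem \ref{thm-dense}(i). Define $g(t)=t^{-a}h(2t)P(t)$ for $t\ge16$, and $g(t)=g(16)$ for $1\le t\le16$. Then $t^ag(t)$ is increasing. Since $P(2t)\lesssim P(t)$, the conclusion of Theorem \ref{thm-series} is the desired estimate. We need only verify \eqref{series}.

Replace $\cM$ by a sequence in which each term is at least twice its predecessor. For Theorem \ref{thm-upper}, choose this sequence to realize the type $(\nu,\tau)$. The sets $Q(M)$, $M\in\cM$, are then disjoint. Replace $Q$ by their union, and replace $\Psi$ by $\epsilon(M)$ on $Q(M)$. This can only shrink $E$.

For large $M\in\cM$, put $R=M/\epsilon(M)\ge M$ and $\lambda=\ln\ln R$. The function $t^{-a}P(t)$ is eventually decreasing, so \eqref{hyp} gives
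$$
g_*(q)\ge R^{-a}h(M)P(R)\ge P(R)/|Q(M)|\quad\forall q\in Q(M).
$$
It therefore suffices to find $\sigma=\sigma(M)\in(0,1]$, and a subset of $Q(M)$ with at least half its elements, such that
\begin{equation}\label{goal}
P(R)\,\epsilon(M)^\sigma\,\Pi_\sigma(q)\to\infty\quad\text{as }M\to\infty,
\end{equation}
uniformly for $q$ in that subset.

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Put $\gamma=1/(1+\tau)\in[0,1]$. Then
$$
M=R^{\gamma+o(1)},\qquad|Q(M)|=R^{\nu\gamma+o(1)},\qquad\epsilon(M)=R^{-(1-\gamma)+o(1)}.
$$
By homogeneity, $c_n(\nu,\tau)=B(\gamma(1-\nu/n),1-\gamma)$. By \eqref{B}, we can fix $s>0$, $u>\gamma(1-\nu/n)$ and $0<\eta<1$ with
$$
c':=(1-\gamma)s-u\ln(1-e^{-(1-\eta)s})<c.
$$
Put $j=\lceil u\cL(R)\rceil$, so that $j!=R^{u+o(1)}$. Let $d$ range over the squarefree integers $d\le M$ with exactly $j$ prime factors. Each satisfies $d\ge j!$. The number of $q$ with $0<|q|\le M$ whose coordinates have at least $j$ distinct common prime factors is therefore at most
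$$
\sum_d\Big(\frac{3M}d\Big)^n\le\frac{(3M)^n}{(j!)^{n-1}}\sum_d\frac1d\le\frac{(3M)^n}{(j!)^n}\Big(\sum_{p\le R}\frac1p\Big)^j=R^{n\gamma-nu+o(1)}.
$$
Since $n\gamma-nu<\nu\gamma$, these $q$ make up less than half of $Q(M)$ when $M$ is large.

Take $\sigma=s/\lambda$ and $y=(\ln R)^{1-\eta}$. For $p>y$ we have $p^{-\sigma}\le e^{-(1-\eta)s}$. So every remaining $q\in Q(M)$ satisfies
$$
\Pi_\sigma(q)\ge(1-2^{-\sigma})^y\,(1-e^{-(1-\eta)s})^j.
$$
The first factor is $\exp(-O(y\ln\lambda))=\exp(-o(\cL(R)))$. Also
$$
\epsilon(M)^\sigma=\exp\big(-((1-\gamma)s+o(1))\cL(R)\big).
$$
Thus $\epsilon(M)^\sigma\Pi_\sigma(q)\ge\exp(-(c'+o(1))\cL(R))$, which gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dense}(i)]
Fix $\kappa'<\kappa$ and $\beta>0$ with $\beta\kappa'>C+\Lambda(\beta)$. Take $\sigma=1/\ln R$, so that $\epsilon(M)^\sigma\ge1/e$. For $p\le R$ we have $1-p^{-\sigma}\ge\ln p/(2\ln R)$. Hence, for $0<|q|\le M$,
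$$
\Pi_\sigma(q)\ge e^{-f(q)},\qquad f(q)=\sum_{p\mid q}\ln\frac{2\ln R}{\ln p}.
$$
Put $b_p=e^{\beta f(p)/\lambda}-1\ge0$. Expanding $\prod_{p\mid q}(1+b_p)$ over the squarefree divisors of $q$, and then using \eqref{mertens}, we get
$$
\sum_{0<|q|\le M}e^{\beta f(q)/\lambda}\le2M\prod_{p\le R}\Big(1+\frac{b_p}p\Big)\le M\exp\big((\Lambda(\beta)+o(1))\lambda\big).
$$
So the number of these $q$ with $f(q)>\kappa'\lambda^2$ is $o(Me^{-C\lambda})=o(|Q(M)|)$. The other elements of $Q(M)$ satisfy \eqref{goal}, because $P(R)=e^{\kappa\lambda^2}$.
\end{proof}

\section{Proof of Theorems \ref{thm-sharp} and \ref{thm-null}: The Denominators}\label{sec-prelim}

In the optimality statements we may assume $c>0$ and $\kappa>0$. Let $G(t)=t^{-a}P(t)$ for $t\ge t_0$, with $P$ as in Section \ref{sec-sigma}, and let $G(t)=G(t_0)$ for $0\le t\le t_0$. Take $t_0\ge16$ so large that $G$ is decreasing. The decay to be ruled out is $|\widehat\mu(\xi)|\lesssim G(|\xi|)$. Since $t^aG(t)$ is increasing,
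\begin{equation}\label{moderate}
G(|\xi+\eta|)\le(1+|\eta|)^aG(|\xi|).
\end{equation}

\begin{lemma}\label{lem-sum}
Let $0<\rho\le1$.

\textup{(a)} If $a<d$, $N>0$ and $\psi\in C_c^\infty(\RR^d)$, then
$$
\sum_{k\in\ZZ^d\setminus\{0\}}|\widehat\psi(\rho k)|\,G(N|k|)\lesssim\rho^{-d}G(N/\rho).
$$

\textup{(b)} If $a<m$, if $\mu$ is a measure on $\RR^{mn}$ with $|\widehat\mu(\xi)|\lesssim G(|\xi|)$, and if $\ell\in\ZZ^n\setminus\{0\}$, then
$$
\mu\{x:\|x\ell\|\le\rho\}\lesssim\rho^m+G(|\ell|/\rho).
$$
The constants do not depend on $\rho$, $N$ or $\ell$.
\end{lemma}

\begin{proof}
We have $G(N|k|)\le\max\{1,(\rho|k|)^{-a}\}\,G(N/\rho)$. Since $a<d$ and $\widehat\psi$ decays rapidly, summing gives (a). For (b), take a non-negative $\psi\in C_c^\infty(\RR^m)$ with $\psi\ge1$ on $[-1,1]^m$. The indicator of the set is at most
$$
\sum_{r\in\ZZ^m}\psi\Big(\frac{x\ell-r}\rho\Big)=\rho^m\sum_{k\in\ZZ^m}\widehat\psi(\rho k)\,e\big((k\ell^T)\cdot x\big).
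$$
Integrate against $\mu$ and apply (a) to the terms with $k\ne0$.
\end{proof}

\begin{lemma}\label{lem-family}
Let $u,w,z>0$ and $0<b<B(u,w)$. Suppose that $D=M^{u+o(1)}$, $Y=M^{w+o(1)}$ and $V=M^{z+o(1)}$ as $M\to\infty$. For all large $M$ there are $L\in\NN$, a set $\cD\subseteq[0.9D,D]$ of divisors of $L$, and a set $\cV\subseteq\ZZ^n\cap[0.9V,V]^n$ such that
$$
DY/2\le L\le DY,\qquad|\cD|\ge\exp(b\,\cL(M)),\qquad|\cV|\ge(V/20)^n,
$$
and the vectors $dv$ with $d\in\cD$, $v\in\cV$ are distinct.
\end{lemma}

\begin{proof}
Choose $0<u'<u$ and $0<w'<w$ with $B(u',w')>b$. Put
$$
j=\lfloor u'\cL(M)\rfloor,\qquad k=\lfloor(u'+w')\cL(M)\rfloor,\qquad y=\ln M\,\ln\ln M.
$$
By the prime number theorem, $(y,2y]$ contains at least $k$ primes. Let $L_0=M^{u'+w'+o(1)}$ be a product of $k$ distinct ones. By Stirling's formula, $L_0$ has
$$
\binom kj=\exp\big((B(u',w')+o(1))\cL(M)\big)
$$
divisors with exactly $j$ prime factors. They lie in $[y^j,2^jy^j]$, which is covered by $O(j)$ intervals of the form $[0.95D_0,D_0]$. Hence, for some $D_0=M^{u'+o(1)}$, such an interval contains a set $\cD_0$ of at least $\exp(b\cL(M))$ of these divisors. Put
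$$
d_0=\lfloor D/D_0\rfloor,\qquad d_1=\lfloor DY/(d_0L_0)\rfloor,\qquad L=d_0d_1L_0,\qquad\cD=d_0\cD_0.
$$
Both $d_0=M^{u-u'+o(1)}$ and $d_1=M^{w-w'+o(1)}$ tend to infinity, so $L$ and $\cD$ have the stated properties.

Let $\cV$ consist of the integer points of $[0.9V,V]^n$ whose first coordinate is coprime to $L_0$. At most $k(V/y+1)=o(V)$ values of that coordinate are excluded, so $|\cV|\ge(V/20)^n$. If $q=dv$, then $d=d_0\gcd(q_1/d_0,L_0)$. Thus $q$ determines $d$ and $v$.
\end{proof}

We now construct the denominators for both theorems. Put $u=1-\nu/n$. Let $w=\tau$ for Theorem \ref{thm-sharp}, and $w=\tau-\nu/m$ for Theorem \ref{thm-null}. Fix $b$ with $c(1+\tau)<b<B(u,w)$. For large $M$, apply Lemma \ref{lem-family} with
$$
V=20\big(50M^\nu e^{-b\cL(M)}\big)^{1/n},\qquad D=M/V,\qquad Y=\frac{M^w}{200\cdot2^\tau}.
$$
Then $|\cD||\cV|\ge50M^\nu$ and $LV\approx M^{1+w}$. Since $a(1+\tau)=\nu$,
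\begin{equation}\label{gain}
V^nG(M^{1+\tau})=\exp\big(-(b-c(1+\tau)+o(1))\cL(M)\big).
\end{equation}

Cover $\RR/\ZZ$ by $50$ arcs of length $1/50$. By pigeonholing, there are $\alpha\in\RR$ and $\cD'\subseteq\cD$, with $|\cD'|\ge|\cD|/50$, such that
\begin{equation}\label{phase}
\|(L/d)\theta_1-\alpha\|\le1/100\quad\forall d\in\cD'.
\end{equation}
Let $Q_M$ be a set of exactly $\lceil M^\nu\rceil$ vectors $dv$ with $d\in\cD'$ and $v\in\cV$. All their coordinates lie in $[0.81M,M]$. As $L/d\le2Y$,
\begin{equation}\label{radius}
(L/d)\Psi(q)\le M^{w-\tau}/100\quad\forall q=dv\in Q_M.
\end{equation}
Write
$$
E_M=\bigcup_{q\in Q_M}\{x:\|xq-\theta\|\le\Psi(q)\}.
$$

We will take $Q=\bigcup_{M\in\cM}Q_M$, where each term of the sequence $\cM$ is at least twice its predecessor. Then $Q(M)=Q_M$ and $M^{-\tau}\le\epsilon(M)\le(M/2)^{-\tau}$ for $M\in\cM$. So \eqref{hyp} holds with $h=1$, and the type is $(\nu,\tau)$. Moreover, $E$ consists of the points lying in $E_M$ for infinitely many $M\in\cM$.

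\section{Proof of Theorems \ref{thm-sharp} and \ref{thm-null}: The Obstructions}\label{sec-holes}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
It suffices to treat $m=1$ and compactly supported measures. Indeed, by \eqref{moderate}, multiplying $\mu$ by a smooth bump preserves the bound $|\widehat\mu(\xi)|\lesssim G(|\xi|)$. Projecting the resulting measure to the first row also preserves it, and gives a measure with compact support in $E(1,n,Q,\Psi,\theta_1)$.

So let $m=1$. If $x\in E_M$, then \eqref{phase} and \eqref{radius} give
\begin{equation}\label{inside}
\|Lx\cdot v-\alpha\|\le1/50\quad\text{for some }v\in\cV.
\end{equation}
Let $z_0=0$ if $\|\alpha\|\ge1/5$. Otherwise let $z_0=(1/(2V),0,\dots,0)$, so that $z_0\cdot v\in[0.45,0.5]$ for $v\in\cV$. In both cases $\|z_0\cdot v-\alpha\|\ge1/5$ for all $v\in\cV$.

Fix a smooth $\psi\ge0$ on $\RR^n$ with support in $[-1,1]^n$ and integral $1$. Put $\rho=1/(10nV)$ and
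$$
H_M(x)=\sum_{r\in\ZZ^n}\rho^{-n}\psi\Big(\frac{Lx-z_0-r}\rho\Big)=\sum_{k\in\ZZ^n}\widehat\psi(\rho k)\,e(-k\cdot z_0)\,e(Lk\cdot x).
$$
If $x\in\supp H_M$, then $\|Lx\cdot v-\alpha\|\ge1/5-n\rho V=1/10$ for every $v\in\cV$. Comparing with \eqref{inside}, we get
\begin{equation}\label{hole}
\supp H_M\cap E_M=\emptyset.
\end{equation}
We have $\widehat{H_M}(0)=1$, $a<n$ and $L/\rho\approx M^{1+\tau}$. By Lemma \ref{lem-sum}(a) and \eqref{gain},
$$
\delta_M:=\sum_{\ell\ne0}|\widehat{H_M}(\ell)|\,G(|\ell|)\lesssim V^nG(M^{1+\tau})\to0.
$$

For a smooth $\ZZ^n$-periodic function $F$, put $\mathcal N(F)=\sum_\ell|\widehat F(\ell)|(1+|\ell|)^a$. This norm is submultiplicative, and $\mathcal N(H_M)\ge1$. Choose $\cM=\{M_1,M_2,\dots\}$ successively so that $M_i\ge2M_{i-1}$ and
\begin{equation}\label{sparse}
\delta_{M_i}\prod_{j<i}\mathcal N(H_{M_j})\le2^{-i}.
\end{equation}
This defines $Q$.

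Let $\mu$ be any compactly supported probability measure with $|\widehat\mu(\xi)|\le KG(|\xi|)$. Expanding in Fourier series and using \eqref{moderate}, we obtain
$$
\Big|\int FH_M\,d\mu-\int F\,d\mu\Big|\le\sum_{\ell\ne0}\sum_{\ell'}|\widehat{H_M}(\ell)\widehat F(\ell')\widehat\mu(-\ell-\ell')|\le K\delta_M\,\mathcal N(F).
$$
Choose $i_0$ with $K2^{1-i_0}\le1/2$. Apply the last estimate repeatedly, starting from $F=1$. By \eqref{sparse},
$$
\int H_{M_{i_0}}\cdots H_{M_i}\,d\mu\ge1-K\sum_{j\ge i_0}2^{-j}\ge\frac12\quad\forall i\ge i_0.
$$
By compactness, some point of $\supp\mu$ lies in $\supp H_{M_i}$ for all $i\ge i_0$. By \eqref{hole}, that point is not in $E$. So $\mu$ is not supported on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-null}]
Let $\cM$ consist of all large powers of $2$, and put $\rho=M^{-\nu/m}$. Since $\theta=0$, \eqref{radius} gives
$$
E_M\subseteq\bigcup_{v\in\cV}\{x:\|x(Lv)\|\le\rho\}.
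$$
Here $|Lv|/\rho\approx M^{1+\tau}$, and $a<m$ because $\nu<m\tau$. If $|\widehat\mu(\xi)|\lesssim G(|\xi|)$, then Lemma \ref{lem-sum}(b) yields
$$
\mu(E_M)\lesssim V^n\big(M^{-\nu}+G(M^{1+\tau})\big)\lesssim V^nG(M^{1+\tau}).
$$
By \eqref{gain}, this is summable over $M\in\cM$. The Borel--Cantelli lemma gives $\mu(E)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-dense}(ii)}\label{sec-dense}

Let $a=1/(1+\tau)$, and let $G$ be as in Section \ref{sec-prelim} with $P(t)=\exp(\kappa(\ln\ln t)^2)$. Fix $\kappa'$ with $\kappa<\kappa'<\kappa(C)$. For a large power $M$ of $2$, put $\lambda=\ln\ln M$ and
$$
\cP=\{p:\ln M<p\le M^{1/\lambda^2}\},\qquad y_p=\frac{\ln M}{\lambda^2\ln p},\qquad f(q)=\sum_{p\in\cP,\ p\mid q}\ln y_p.
$$
For $p\in\cP$ we have $1\le y_p\le\ln M<p$. Define
$$
Q_M=\{q\in\NN:M/2<q\le M,\ f(q)\ge\kappa'\lambda^2\},\qquad Q=\bigcup_MQ_M.
$$
The primes $p\le M$ outside $\cP$ have reciprocal sum $O(\ln\lambda)$. So \eqref{mertens} applies to sums over $\cP$, with $R=M$ and $t_p=(\ln y_p)/\lambda$.

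\begin{lemma}
If $C=0$, then $|Q_M|=(1/2-o(1))M$, so $Q$ has natural density $1$. If $C>0$, then $|Q_M|\ge M/(\ln M)^C$ for all large $M$.
\end{lemma}

\begin{proof}
By \eqref{mertens},
$$
\sum_{p\in\cP}\frac{\ln y_p}p=(1/2+o(1))\lambda^2,\qquad\sum_{p\in\cP}\frac{(\ln y_p)^2}p\lesssim\lambda^3.
$$
When $C=0$ we have $\kappa'<1/2$, and the claim follows from the Tur\'an--Kubilius inequality.

Let $C>0$. We first show that, for each fixed $\beta>0$,
\begin{equation}\label{mgf}
Z(\beta):=\sum_{M/2<q\le M}e^{\beta f(q)/\lambda}=M\exp\big((\Lambda(\beta)+o(1))\lambda\big).
\end{equation}
Put $b_p=y_p^{\beta/\lambda}-1\in[0,e^\beta]$. Let $b(d)=\prod_{p\mid d}b_p$ if $d$ is a product of distinct primes from $\cP$, and $b(d)=0$ otherwise. Then $e^{\beta f(q)/\lambda}=\sum_{d\mid q}b(d)$. By \eqref{mertens},
$$
S:=\sum_d\frac{b(d)}d=\prod_{p\in\cP}\Big(1+\frac{b_p}p\Big)=\exp\big((\Lambda(\beta)+o(1))\lambda\big).
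$$
Clearly $Z(\beta)\le MS$. In the other direction,
$$
\sum_d\frac{b(d)\ln d}d\le S\sum_{p\in\cP}\frac{b_p\ln p}p\lesssim\frac{S\ln M}{\lambda^2},
$$
so the terms with $d\le M/4$ contribute at least half of $S$. Each such $d$ has at least $M/(4d)$ multiples in $(M/2,M]$. Hence $Z(\beta)\ge MS/8$, which proves \eqref{mgf}.

We finish with Cram\'er's tilting argument. The function $I(\beta)=\beta\Lambda'(\beta)-\Lambda(\beta)$ is continuous and strictly increasing from $0$ to $\infty$. The infimum defining $\kappa(C)$ is attained where $I(\beta)=C$, and there it equals $\Lambda'(\beta)$. Taking $\beta$ slightly smaller than this value, we can fix $\delta>0$ with
$$
x:=\Lambda'(\beta)>\kappa'+\delta,\qquad I(\beta)+\beta\delta<C.
$$
For $0<\eta<\beta$, the $q$ with $\pm(f(q)-x\lambda^2)>\delta\lambda^2$ contribute at most $Z(\beta\pm\eta)e^{\mp\eta x\lambda-\eta\delta\lambda}$ to $Z(\beta)$. By \eqref{mgf}, this is $o(Z(\beta))$ if $\eta$ is small and fixed. Every other $q$ belongs to $Q_M$ and contributes at most $e^{\beta(x+\delta)\lambda}$. Thus, for large $M$,
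$$
|Q_M|\ge M\exp\big(-(I(\beta)+\beta\delta+o(1))\lambda\big)\ge Me^{-C\lambda}.\qedhere
$$
\end{proof}

Now suppose $|\widehat\mu(\xi)|\lesssim G(|\xi|)$. Let $E_M=\bigcup_{q\in Q_M}\{x:\|qx\|\le q^{-\tau}\}$. Partition $E_M$ into Borel sets $A_q\subseteq\{x:\|qx\|\le q^{-\tau}\}$, indexed by $q\in Q_M$.

Let $\ell\le M^\tau$ be a positive integer. If $q\mid\ell$ and $x\in A_q$, then $\|\ell x\|\le\ell(2/M)^{1+\tau}\lesssim1/M$. The sets $A_q$ are disjoint, so Lemma \ref{lem-sum}(b) gives
\begin{equation}\label{packing}
\sum_{q\in Q_M,\ q\mid\ell}\mu(A_q)\lesssim M^{-1}+G(M^{1+\tau})\le M^{-1}e^{(\kappa+o(1))\lambda^2},
\end{equation}
uniformly in $\ell$.

We average \eqref{packing} over random values of $\ell$. Let $L$ be the product of a random subset of $\cP$, in which each $p$ is included independently with probability $y_p/p$. For $q\in Q_M$, let $d(q)$ be the product of the primes of $\cP$ that divide $q$, and let $r(q)=q/d(q)$. Then
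$$
\mathbb P\big(d(q)\mid L\big)=\frac{e^{f(q)}}{d(q)}\ge\frac{r(q)\,e^{\kappa'\lambda^2}}M.
$$
Conditionally on $d(q)\mid L$, the expectation of $\ln(L/d(q))$ is at most
$$
\sum_{p\in\cP}\frac{y_p\ln p}p=\frac{\ln M}{\lambda^2}\sum_{p\in\cP}\frac1p\lesssim\frac{\ln M}\lambda.
$$
Since $\tau>1$, Markov's inequality shows that $L/d(q)\le M^{\tau-1}$ with conditional probability at least $1/2$, once $M$ is large. Therefore
$$
\mathbb P\big(q\mid r(q)L\ \text{ and }\ r(q)L\le M^\tau\big)\ge\frac{r(q)\,e^{\kappa'\lambda^2}}{2M}.
$$

Fix an integer $r$ with $1\le r\le M$. Apply \eqref{packing} with $\ell=rL$ on the event $rL\le M^\tau$, keep only the $q$ with $r(q)=r$, and take expectations. This gives
$$
\sum_{q\in Q_M,\ r(q)=r}\mu(A_q)\lesssim\frac1r\,e^{-(\kappa'-\kappa+o(1))\lambda^2},
$$
uniformly in $r$. Summing over $r\le M$ costs a factor $O(\ln M)=O(e^\lambda)$. Hence
$$
\mu(E_M)\le e^{-(\kappa'-\kappa+o(1))\lambda^2}.
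$$
For $M=2^i$ we have $\lambda=\ln i+O(1)$, so the right side is summable in $i$. By the Borel--Cantelli lemma, $\mu(E)=0$. This proves Theorem \ref{thm-dense}(ii).

\section{Questions for Further Study}\label{questions}

What is the critical constant if $\supp\mu\subseteq E$ is weakened to $\mu(E)=1$? The two requirements can lead to different Fourier dimensions \cite{EPS}. In the setting of Theorem \ref{thm-dense}(ii) they give the same answer. For $0<\nu<n$ and $\tau>\nu/m$ we have not determined the constant under the weaker requirement. Theorems \ref{thm-upper} and \ref{thm-null} show only that it lies between
$$
\frac{B(1-\nu/n,\ \tau-\nu/m)}{1+\tau}\quad\text{and}\quad\frac{B(1-\nu/n,\ \tau)}{1+\tau}.
$$
We expect the smaller value to be correct.

What happens at the critical constant? In particular, can the exponential factor in Theorem \ref{thm-line} be replaced by a power of $\ln|\xi|$ times the largest number of divisors of an integer up to $|\xi|^{1-a}$?

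Which decay rates are attainable for an individual triple $(Q,\Psi,\theta)$? Our bounds are optimal over classes of sets with a given density, and particular sets, such as the primes, do much better. We do not know a condition that is both necessary and sufficient for arbitrary $Q$.

\end{document}
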